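# Graphs of large degree in which every 2-factor is a Hamilton cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $n$-vertex Hamiltonian graphs of minimum degree greater than $\log_{27}n$ in which every 2-factor is a Hamilton cycle. The logarithmic order is best possible. Consequently, for every $k\ge2$, no constant minimum degree forces a Hamiltonian graph to have a 2-factor with exactly $k$ cycles. This rules out a possibility raised by DeBiasio, Ferrara and Morris, and it answers a question of Abreu, Aldred, Funk, Jackson, Labbate and Sheehan. In contrast, we show that regular graphs with this property exist only in degrees 2, 3 and 4.

## 1. Introduction

Graphs are finite and simple unless they are called multigraphs. A graph is *2-factor Hamiltonian* if it has a 2-factor and all its 2-factors are Hamilton cycles. It is *2-factor isomorphic* if it has a 2-factor and all its 2-factors are isomorphic.

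### Previous results

**2-factors with $k$ cycles.** For $k\ge2$, let $f_k(n)$ be the least integer such that every $n$-vertex Hamiltonian graph of minimum degree at least $f_k(n)$ has a 2-factor with exactly $k$ cycles. The study of this function began with Faudree, Gould, Jacobson, Lesniak and Saito [7].

After several linear upper bounds, Bucić, Jahn, Pokrovskiy and Sudakov [4] proved $f_k(n)=o(n)$. The best upper bound is $n^{1-\varepsilon}$, due to Espuny Díaz, Girão, Granet and Kronenberg [6]. To my knowledge, no lower bound tending to infinity with $n$ was known. DeBiasio, Ferrara and Morris [5] wrote that "it is possible that a sublinear, or even constant, minimum degree would suffice".

**2-factor isomorphic graphs.** Abreu, Aldred, Funk, Jackson, Labbate and Sheehan [1] stated in 2004 that 2-factor isomorphic graphs have bounded minimum degree. Their 2009 corrigendum weakened this result and asked two questions. Both are listed as open in the survey [11, Questions 4.8 and 4.9].

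- **(Q1)** Do there exist 2-factor isomorphic bipartite graphs of arbitrarily large minimum degree?
- **(Q2)** Do there exist 2-factor isomorphic regular graphs of arbitrarily large degree?

The known bounds are as follows.

**Theorem A** (Abreu, Labbate and Sheehan [2, Theorem 3.3], extending [1]). *Let $G$ be an $n$-vertex graph with a 2-factor. Suppose that $\delta(G)\ge2\lfloor\log_2n\rfloor+4$, or that $G$ is regular of even degree at least 8. Then $G$ has two 2-factors whose numbers of cycles have different parities.*

**Theorem B** (Funk, Jackson, Labbate and Sheehan [8]). *There is no $r$-regular bipartite 2-factor Hamiltonian graph with $r\ge4$.*

For non-bipartite regular 2-factor Hamiltonian graphs, these results leave existence open in degrees 5, 6 and 7. It is conjectured in [1] that $K_5$ is the only 4-regular example.

### New results

**Theorem 1.** *For all integers $\delta\ge3$ and $n\ge8\cdot27^{\delta-2}$ there is a $\delta$-connected 2-factor Hamiltonian graph on $n$ vertices with minimum degree $\delta$. If $n$ is even, it can be taken to be bipartite.*

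This answers (Q1) affirmatively. Taking $\delta=2+\lfloor\log_{27}(n/8)\rfloor$, and using Theorem A for the upper bound, gives the following.

**Corollary 2.** *For every $k\ge2$ and $n\ge216$, we have $f_k(n)>\log_{27}n$. The largest minimum degree of an $n$-vertex 2-factor Hamiltonian graph is $\Theta(\log n)$, and the same holds for 2-factor isomorphic graphs.*

Regular graphs behave differently.

**Theorem 3.** *An $r$-regular 2-factor Hamiltonian graph exists if and only if $r\in\{2,3,4\}$. Every 4-regular 2-factor Hamiltonian graph has odd order.*

The second statement proves the $K_5$ conjecture for graphs of even order. In Section 6 we also deduce from known theorems that the answer to (Q2) is negative.

### Method

We adapt two ideas that Hao, Liu and Romaniello [9] used for a colouring problem on cubic bipartite graphs.

The first is to describe a piece with three attachments by its boundary states, and to find a set of states that is preserved by substitution. Our states record how paths pair the attachments. Each substitution preserves these pairings while creating new adjacencies, which leads to Theorem 1. Letting new vertices inherit the neighbours of old ones is in the spirit of Thomassen's digraphs of large outdegree without even cycles [14].

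The second idea is to use signs of perfect matchings to reduce to McCuaig's vertex-sums of the Heawood graph, and then to work inside a vertex-deleted Heawood graph. This handles degree 6 in Theorem 3.

## 2. Networks and substitution

A *network* consists of the following data.

- A finite set $Z$ of *hubs*.
- A finite set of *tripods*. Each tripod $t$ has three *ports* $(t,j)$, where $j\in\mathbb Z_3$.
- A perfect matching on the set of all ports. Its edges are called *links*.
- A *list* $L(t,j)\subseteq Z$ for each port.

In a *resolution*, every tripod $t$ chooses one port $(t,j)$ and one hub in $L(t,j)$, in such a way that every hub is chosen exactly twice.

The *multigraph of a resolution* has the hubs and the ports as its vertices. Its edges are the links together with two edges for each tripod. One of these joins the chosen port to the chosen hub, and the other joins the two remaining ports of the tripod. This multigraph is 2-regular.

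A network is *sound* if the multigraph of every resolution is connected.

To *substitute* a tripod $t$, replace it by three tripods $t_0,t_1,t_2$ and one new hub $z$, as follows. All indices are in $\mathbb Z_3$.

1. For each $j$, the link that ended at $(t,j)$ now ends at $(t_{j+1},j)$.
2. For each $i$, add a link between $(t_i,i)$ and $(t_{i+1},i+2)$.
3. Put $L(t_i,i)=L(t,i)\cup\{z\}$, and put $L(t_i,j)=L(t,j)$ for $j\ne i$.

Each of the nine new ports lies on exactly one link, so the result is again a network.

**Lemma 4.** *Substitution preserves soundness.*

*Proof.* Take a resolution of the new network. The hub $z$ occurs only in the lists $L(t_i,i)$. So exactly two of $t_0,t_1,t_2$ choose $z$, and the third chooses an old hub. The construction is invariant under adding a constant to all indices, so we may assume that $t_1$ and $t_2$ choose $z$. They do so at the ports $(t_1,1)$ and $(t_2,2)$.

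The three new links are
$$(t_0,0)(t_1,2),\qquad (t_1,1)(t_2,0),\qquad (t_2,2)(t_0,1).$$
The multigraph of the resolution therefore contains the paths
$$
\begin{aligned}
P_0&=(t_1,0),\ (t_1,2),\ (t_0,0),\\
P_1&=(t_2,1),\ (t_2,0),\ (t_1,1),\ z,\ (t_2,2),\ (t_0,1),\\
P_2&=(t_0,2).
\end{aligned}
$$
These paths partition the ten new vertices. The path $P_j$ starts at the port that inherited the link of $(t,j)$, and it ends at $(t_0,j)$.

The tripod $t_0$ chooses some port $(t_0,j)$ and an old hub, which lies in $L(t,j)$. Let $t$ choose $(t,j)$ and this hub, and keep the choices of all other old tripods. This is a resolution of the old network. Its multigraph is obtained from the new one by contracting each $P_i$ to the vertex $(t,i)$. It is connected by assumption, so the new multigraph is connected too. ∎

Substitution enlarges only one list of each new tripod, so we cannot expect all lists to become large. It suffices to stop at each tripod as soon as one of its lists is large.

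**Lemma 5.** *For every $d\ge2$ there is a sound network with $N$ hubs and $2N$ tripods, where $d+1\le N\le27^{d-1}$, in which every tripod has a preferred port such that:*

*(a) the list of every preferred port has size $d$;*

*(b) some resolution uses only preferred ports.*

*Proof.* Start with one hub $z_0$, two tripods $p,q$, and the three links $(p,j)(q,j)$. Put $L(p,0)=L(q,1)=\{z_0\}$ and let the other lists be empty. Prefer the ports $(p,0)$ and $(q,1)$. There is exactly one resolution, and its multigraph is the cycle
$$z_0,\ (p,0),\ (q,0),\ (q,2),\ (p,2),\ (p,1),\ (q,1),\ z_0.$$
So this network is sound and satisfies (b).

While some tripod $t$ has a preferred list of size less than $d$, substitute $t$, and prefer the port $(t_i,i)$ of each $t_i$. By Lemma 4 the network stays sound.

Property (b) is also preserved. Suppose that $t$ chose the hub $h$ at its preferred port $(t,j)$. Let $t_j$ choose $h$ at $(t_j,j)$, and let the other two new tripods choose the new hub at their preferred ports.

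At all times, preferred lists have size at most $d$ and all other lists have size at most $d-1$. This holds initially. When $t$ is substituted, all three of its lists have size at most $d-1$, and only the preferred list of each $t_i$ gains an element.

Give $p$ and $q$ generation 0, and give each $t_i$ generation one more than that of $t$. The list sizes of a tripod of generation $g$ sum to $g+1$. This sum is at most $3d-2$, so $g\le3d-3$. Hence the process stops, with at most $2\cdot3^{3d-3}$ tripods, and (a) then holds.

Since a resolution exists, there are twice as many tripods as hubs. Thus $N\le27^{d-1}$. Finally, the preferred lists of a descendant of $p$ and a descendant of $q$ have at most $z_0$ in common. So $N\ge2d-1\ge d+1$. ∎

## 3. Proof of Theorem 1

Put $d=\delta-1$ and take the network of Lemma 5, with hub set $Z$.

### Step 1: large degree on one side

Let $Y$ be the set of the $2N$ preferred ports. Consider the multigraph on the ports formed by the links and, for each tripod, the edge joining its two non-preferred ports. Its vertices of degree one are those of $Y$, and all its other vertices have degree two. By (b) and soundness, it is a proper subgraph of a single cycle. It therefore consists of $N$ paths, which pair up the elements of $Y$.

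Define a bipartite graph $K$ with parts $Y$ and $X=Z\cup W$ as follows.

- The set $W$ has one vertex for each of these $N$ paths, adjacent to the two ends of that path.
- Each $y\in Y$ is adjacent to the $d$ hubs in its list.

Then $|X|=|Y|=2N$. Vertices of $Y$ have degree $d+1$, and vertices of $W$ have degree 2.

Every 2-factor of $K$ contains all edges at $W$. Its remaining edges assign a listed hub to each $y\in Y$, using every hub twice. So the 2-factors of $K$ correspond to the resolutions that use only preferred ports. The 2-factor arises from the multigraph of the resolution by replacing each of the $N$ paths with a path of length two. By (b) and soundness, $K$ is 2-factor Hamiltonian.

### Step 2: large degree everywhere

Fix an edge $wy$ of $K$ with $w\in W$. Let $K'$ be a disjoint copy of $K$, and use primes for its vertices and vertex sets. Put $m=n-8N$, which is non-negative because $N\le27^{\delta-2}$.

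Form $G$ from $(K-wy)\cup(K'-w'y')$ by adding:

- the edge $yy'$;
- a path $P=w\,u_1\cdots u_m\,w'$ with $m$ new internal vertices;
- all edges between $Z'$ and $X\cup\{u_i:i\text{ even}\}$, and all edges between $Z$ and $X'\cup\{u_i:i\text{ odd}\}$. Call these the *padding edges*.

The graph $G$ has $n$ vertices. If $n$ is even, then $m$ is even, and $G$ is bipartite with one part equal to $X\cup Y'\cup\{u_i:i\text{ even}\}$.

Vertices of $Y\cup Y'$ have degree $d+1$, and all other vertices have degree at least $N\ge d+1$. So $G$ has minimum degree $\delta$.

**$G$ is Hamiltonian.** A Hamilton cycle of $K$ contains $wy$, since $w$ has degree 2 in $K$. Deleting $wy$ leaves a Hamilton path of $K$ from $w$ to $y$. This path, its copy in $K'$, the edge $yy'$ and the path $P$ form a Hamilton cycle of $G$.

**Every 2-factor $F$ of $G$ is connected.** The only edge at $Y$ that does not go to $X$ is $yy'$. So $F$ has at least $4N-1$ edges between $X$ and $Y$.

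On the other hand, the $F$-degrees of the vertices of $X$ sum to $4N$, and $w$ has only one neighbour in $Y$. So $F$ has exactly $4N-1$ edges between $X$ and $Y$. It follows that $yy'\in F$, and that both $F$-edges at each vertex of $X\setminus\{w\}$ go to $Y$. The same holds in $K'$.

Every padding edge has an end in $Z\cup Z'$ and no end in $Y\cup Y'$. Thus $F$ contains no padding edge. Each vertex of $P$ has only two other edges, so $P\subseteq F$.

Now $(F\cap K)+wy$ is a 2-factor of $K$, and hence a Hamilton cycle of $K$. So $F\cap K$ is a Hamilton path of $K$ from $w$ to $y$, and likewise in $K'$. Therefore $F$ is a Hamilton cycle of $G$.

**$G$ is $\delta$-connected.** Delete at most $d$ vertices. Since $N\ge d+1$, both $Z$ and $Z'$ retain a vertex. The padding edges then put all surviving vertices outside $Y\cup Y'$ in one component.

Every vertex of $(Y\cup Y')\setminus\{y,y'\}$ has $d+1$ neighbours outside $Y\cup Y'$, so it lies in that component if it survives. The vertex $y$ is adjacent to $d$ hubs. If all of them were deleted, then $y'$ and its hubs survive, and $y$ reaches the component through $y'$. The same argument applies to $y'$. ∎

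## 4. Regular graphs of degree four and of odd degree

For an orientation $D$ of a graph $G$, let $B(D)$ be the bipartite graph with vertices $v^+,v^-$ for each $v\in V(G)$, and with an edge $u^+v^-$ for each arc $u\to v$.

A perfect matching of $B(D)$ is a permutation of $V(G)$, and so it has a sign. Switching along an alternating cycle of length $2\ell$ multiplies the sign by $(-1)^{\ell-1}$. Since $D$ has no loops and no opposite arcs, the cycles of the permutation form a 2-factor of $G$. Every cyclic permutation of $V(G)$ has the same sign, so we obtain the following observation, used in [1, 2].

> $(\ast)$ If $G$ is 2-factor Hamiltonian, then for every orientation $D$ of $G$, all perfect matchings of $B(D)$ have the same sign.

Let $h(G)$ be the number of 2-factors of $G$, and let $\varepsilon(G)$ be the number of its Eulerian orientations. The next lemma is the 4-regular case of a theorem of Borbényi and Csikvári [3]. We include a short proof.

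**Lemma 6.** *If $G$ is 4-regular and not bipartite, then $h(G)<\varepsilon(G)$.*

*Proof.* Let $n=|V(G)|$. A *transition system* splits the four edges at each vertex into two pairs. It decomposes $E(G)$ into closed trails.

Call an orientation *compatible* with the system if every pair has one incoming and one outgoing edge. Call a 2-factor *compatible* if it contains exactly one edge of every pair. Each Eulerian orientation, and each 2-factor, is compatible with exactly $2^n$ transition systems.

A system with $c$ closed trails is compatible with exactly $2^c$ Eulerian orientations. It is compatible with $2^c$ 2-factors if all its trails have even length, and with none otherwise. An odd cycle of $G$ is a trail of some transition system. Summing over all systems gives $2^nh(G)<2^n\varepsilon(G)$. ∎

**Lemma 7.** *Let $G$ be a 4-regular 2-factor Hamiltonian graph on $n$ vertices. Then $G$ has an Eulerian orientation $D$ such that $B(D)$ is a single cycle, and $n$ is odd.*

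*Proof.* Count the pairs $(F,D)$ in which $D$ is an Eulerian orientation and $F$ is a 2-factor whose cycles are directed in $D$.

For fixed $F$, both $F$ and its complement are Hamilton cycles, so there are exactly four choices of $D$. For fixed $D$, the graph $B(D)$ is 2-regular. If it has $c(D)$ cycles, then it has $2^{c(D)}$ perfect matchings, and these are the choices of $F$. Hence
$$4h(G)=\sum_D2^{c(D)}.$$

By Theorem B, $G$ is not bipartite. So $4h(G)<4\varepsilon(G)$ by Lemma 6, and some $D$ has $c(D)=1$.

For this $D$, the graph $B(D)$ is a cycle of length $2n$. Its two perfect matchings have the same sign by $(\ast)$, so $n$ is odd. ∎

By Petersen's theorem, every regular graph of positive even degree decomposes into 2-factors. So a spanning regular subgraph of positive even degree in a 2-factor Hamiltonian graph is itself 2-factor Hamiltonian.

Now let $G$ be $r$-regular and 2-factor Hamiltonian, with $r\ge5$.

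If $r$ is odd, then $G$ has even order, so a Hamilton cycle of $G$ contains a perfect matching. Deleting this matching and applying Petersen's theorem gives a spanning 4-regular subgraph. This subgraph is 2-factor Hamiltonian and has even order, contrary to Lemma 7.

If $r$ is even, then $G$ has a spanning 6-regular subgraph. Since $K_3$, $K_4$ and $K_5$ are 2-factor Hamiltonian, Theorem 3 follows once we exclude degree 6.

## 5. Degree six

A cubic bipartite graph is *det-extremal* if all its perfect matchings have the same sign. A *vertex-sum* deletes one vertex from each of two disjoint cubic graphs and joins the two sets of former neighbours by a matching. Let $\mathcal H$ be the class generated from the Heawood graph by vertex-sums. We use two structural results, in the form stated in [9].

- (McCuaig [13].) Every 3-connected det-extremal cubic bipartite graph belongs to $\mathcal H$.
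- (Labbate and Romaniello [12, Lemma 3.18].) Every det-extremal cubic bipartite graph of connectivity two has a 2-edge cut with the following property. One shore, together with a new edge joining its two boundary vertices, belongs to $\mathcal H$.

Let $T$ be the Heawood graph with one vertex deleted. It is the incidence graph of the *points* $1,\dots,7$ and the *lines*
$$145,\quad167,\quad246,\quad257,\quad347,\quad356.$$
The points $1,2,3$ have degree 2 in $T$, and all other vertices have degree 3. Every permutation of $\{4,5,6\}$ extends to an automorphism of $T$ fixing the point 7. These automorphisms permute the lines $145,246,356$ transitively.

**Lemma 8.** *Every connected det-extremal cubic bipartite graph contains $T$ as a subgraph.*

*Proof.* We first show by induction that $J-v$ contains $T$ for every $J\in\mathcal H$ and every vertex $v$ of $J$. This is clear for the Heawood graph. If $J$ is a vertex-sum with sides $J_1-v_1$ and $J_2-v_2$, then one side avoids $v$, and that side contains $T$ by induction.

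A connected cubic bipartite graph has no bridge, so its connectivity is two or three. For connectivity three, apply McCuaig's theorem. For connectivity two, apply the second structural result and take $v$ to be an end of the new edge. ∎

**Proposition 9.** *No 6-regular graph is 2-factor Hamiltonian.*

*Proof.* Suppose that $G$ is a counterexample. Split $G$ into a 2-factor $R$ and a spanning 4-regular subgraph. Orient the latter as in Lemma 7, and orient $R$ cyclically. Call the resulting orientation $D$ and put $B=B(D)$.

The graph $B$ is cubic, and it is det-extremal by $(\ast)$. The edges of $B$ that do not come from $R$ form a Hamilton cycle $C$ of $B$. Deleting two vertices of opposite parts from $C$ leaves paths of even order. Hence:

> $(\ast\ast)$ For every edge $e$ joining the two parts of $B$, whether or not $e\in E(B)$, the graph $C+e$ has a perfect matching containing $e$.

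By Lemma 8 we may regard $T$ as a subgraph of $B$. After reversing all arcs if necessary, its points have the form $v^+$ and its lines have the form $v^-$. Let $x$ be the vertex of $G$ with $x^+=7$. Choose an arc $a\to x$ as follows.

- If $x^-\notin V(T)$, take the arc of $R$ that enters $x$.
- If $x^-\in V(T)$, then $x^-$ is one of $145,246,356$, because $D$ has no loop. Let $a^+$ be a point of $\{4,5,6\}$ on this line.

Put $f=a^+x^-$ and $g=x^+a^-$. By this choice:

> $(\dagger)$ Either $f\notin E(C)\cup E(T)$, or $f$ is an edge of $T$ joining one of $4,5,6$ to one of $145,246,356$.

Reversing the single arc $a\to x$ gives an orientation $D'$ with $B(D')=B-f+g$. We find two perfect matchings of this graph with opposite signs, contradicting $(\ast)$.

*Case 1: $a^-\notin V(T)$.* By $(\ast\ast)$, the graph $C+g$ has a perfect matching $M$ containing $g$. All $B$-neighbours of the six lines are points of $T$, and the point 7 is covered by $g$. So $M$ matches the six lines to the points $1,\dots,6$. Replace these six edges by
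$$1\text{–}145,\quad2\text{–}246,\quad3\text{–}356,\quad4\text{–}347,\quad5\text{–}257,\quad6\text{–}167.$$
By $(\dagger)$, the resulting perfect matching avoids $f$. It has the alternating 8-cycle
$$4,\ 246,\ 2,\ 257,\ 5,\ 356,\ 3,\ 347.$$
If $x^-\in V(T)$, we may assume by symmetry that $x^-=145$. So this cycle misses $x^-$, and hence avoids $f$. Switching along it changes the sign.

*Case 2: $a^-\in V(T)$.* Since $x\to a$ is not an arc of $D$, the line $a^-$ does not contain the point 7. By symmetry we may assume that $a^-=356$.

Let $e$ be the edge of $B$ at the point 3 that is not in $T$. We have $a^+\ne3$, because 3 lies on $a^-$ and $D$ has no loop. Thus $e\ne f$.

By $(\ast\ast)$, the graph $C+e$ has a perfect matching containing $e$. It matches the six lines to the six points other than 3. Replace these six edges by
$$1\text{–}145,\quad2\text{–}246,\quad4\text{–}347,\quad5\text{–}257,\quad6\text{–}356,\quad7\text{–}167.$$
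The edge $f$ is not incident with $356=a^-$, since $x\ne a$. Together with $(\dagger)$, this shows that the resulting perfect matching avoids $f$.

The 4-cycle $7,\ 167,\ 6,\ 356$, closed by $g$, is alternating and also avoids $f$. Switching along it changes the sign. ∎

This completes the proof of Theorem 3.

## 6. Question (Q2) and remaining problems

We use the following theorem of Kostochka, Raspaud, Toft, West and Zirlin [10]. If $j\le(2s+1)/3$, then every $(2s+1)$-regular graph with at most $2s-3(j-1)$ bridges has a $2j$-factor.

**Proposition 10.** *No $r$-regular graph with $r\ge12$ is 2-factor isomorphic.*

*Proof.* For even $r$ this is Theorem A. Let $r\ge13$ be odd, and let $G$ be an $r$-regular graph with a 2-factor. Delete all bridges of $G$, and let $Q$ be a resulting component that was incident with at most one bridge.

Either $Q$ is $r$-regular, or two copies of $Q$ joined by one edge form an $r$-regular graph. In both cases the graph has at most one bridge, so it has an 8-factor by [10]. An 8-factor contains no bridge, so $Q$ has an 8-factor.

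By Theorem A, $Q$ has two 2-factors with different numbers of cycles. A 2-factor of $G$ uses no bridge, so we may replace its part in $Q$ by either of them. This gives two non-isomorphic 2-factors of $G$. ∎

Two related problems are not settled here.

- Corollary 2 determines the order of the minimum degree that forces a disconnected 2-factor. For *exactly* $k$ cycles, the order of $f_k(n)$ remains open between $\log n$ and $n^{1-\varepsilon}$.
- The conjecture that $K_5$ is the only 4-regular 2-factor Hamiltonian graph remains open for odd order.
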